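\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Dipole order without a condensate after arbitrarily slow ramps: An analytic large-$N$ solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-equilibrium phase of $N$-component bosons with dipole symmetry in which $U(N)$ is intact while the dipole symmetry is broken. This phase has been seen only numerically, in a narrow window of final masses and above a critical ramp rate. We establish it analytically on the cubic lattice at $N=\infty$. We first prove that it is absent from equilibrium at every temperature and coupling. We then prove that arbitrarily slow ramps from a sufficiently hot condensate reach it, for every final mass above an explicit critical value, and that the system stays close to it at all later times. The steady state is found exactly, and the criterion for reaching it is set by Watson's integral. Finally, we show that a sudden quench from a deeply condensed ground state to a large mass $M$ does not restore the dipole symmetry before times of order $e^{cM^2}$.
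\end{abstract}

\maketitle

\section{Introduction}

Conservation of the dipole moment forbids an isolated charge from hopping. Bosons with this symmetry acquire a dispersion only when it breaks spontaneously~\cite{pretko,lake,jensen}. They can therefore have three kinds of phases: a localized normal phase, a Bose condensate, and a delocalized normal phase, in which dipoles condense but single bosons do not. The last one occurs in equilibrium for Schr\"odinger bosons~\cite{lake,jensen}. It can also be prepared by engineering a non-uniform momentum distribution~\cite{xu}.

Islam, Sengupta and Sensarma~\cite{iss} studied the $U(N)$ version of Pretko's model, which has two time derivatives, at large $N$. For the couplings they examined, the delocalized normal phase was missing from the equilibrium phase diagram. It appeared, however, in their numerical solution of the Keldysh equations after a quench from the condensed ground state. For couplings $\lambda=\lambda_4=2$ and initial bare mass $m_0^2=-18$, it occupied the window $-11.0<(m_0^2)_f<-9.9$ and was followed up to times of order $10^3$. Larger final masses were assigned to the localized phase, and the window closed for ramp times $\tau>0.8$. Equations beyond leading order in $1/N$ have since been derived~\cite{su}, but we know of no analytic result on the phase itself.

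This leaves a basic question open. Is the phase a stable state of the large-$N$ dynamics, and does it need a fast, carefully tuned protocol? In this work we show that it is stable, and that it needs neither a fast ramp nor a tuned final mass.

We begin with equilibrium. We prove that every gapped, dispersive saddle point is a local maximum of the free energy, at all temperatures and couplings. The phase is thus always athermal.

Our main result concerns slow ramps from a thermal condensate. The evolution conserves one invariant per momentum, and these invariants define an exactly solvable branch of stationary states. The branch passes continuously from the condensate into the delocalized normal phase when
\begin{equation}
6\lambda/\lambda_4<2R-3. \label{crit}
\end{equation}
Here $R$ depends only on the initial state. At high temperature it tends to Watson's integral, which slightly exceeds $3/2$. Under this condition we prove that the system follows the branch as $\tau\to\infty$, uniformly in time and through the gapless point. There is then no critical ramp rate and no upper limit on the final mass. Condition~(\ref{crit}) requires a small ratio $\lambda/\lambda_4$, but raising $\lambda_4$ during the ramp removes this restriction on the initial and final couplings.

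We also return to the zero-temperature quench of Ref.~\onlinecite{iss}. We derive a positive lower bound on the time-averaged dispersion at large final mass, valid for exponentially long times. The localized phase of that work therefore cannot extend to all larger masses. For this protocol we prove dipole order and a gap, but not the decay of the oscillating condensate.

Several of our tools are borrowed. The mode invariants are familiar from the large-$N$ $O(N)$ model~\cite{chandran}, whose ramps were studied in Ref.~\onlinecite{maraga}. That model is integrable~\cite{giachetti}. Its Lax vector suggested the weighted sum used in Appendix~\ref{app:adiabatic}, although we do not use integrability. Our stability argument is an instance of the energy-Casimir method~\cite{holm}. A relative energy also underlies the recent adiabatic theorem for the Gross-Pitaevskii equation~\cite{bachmann}, which relies on a spectral gap that is absent here. The quench is treated by Neishtadt's averaging method~\cite{neishtadt,bambusi}.

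The plan of the paper is as follows. Sec.~\ref{sec:eq} introduces the model and settles its equilibrium phases. Sec.~\ref{sec:dyn} treats ramps and quenches, and we conclude in Sec.~\ref{sec:conc}. The proofs are given in the Appendices.

\section{Equilibrium states of the dipole-symmetric model}
\label{sec:eq}

\subsection{Model}

We use the model of Ref.~\onlinecite{iss} on the cubic lattice with unit spacing. It has $N$ complex fields with the dispersionless inverse propagator $\omega_n^2+m_0^2$. They interact through the term $\phi_a^*(k_1)\phi_b^*(k_2)\phi_b(k_3)\phi_a(k_4)$ with vertex
\begin{equation}
\frac1N\Big\{\lambda_4+\frac{\lambda}{2}\big[\epsilon(\mathbf k_1-\mathbf k_2)+\epsilon(\mathbf k_3-\mathbf k_4)\big]\Big\},\qquad
\epsilon(\mathbf k)=4\sum_{i=1}^3\sin^2\frac{k_i}{2},
\end{equation}
where $\lambda,\lambda_4>0$. A dipole transformation shifts all momenta by the same vector. As in Ref.~\onlinecite{iss}, we work at $N=\infty$ with uniform states of cubic symmetry.

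Angular brackets denote the Brillouin zone average. We write
\begin{equation}
\gamma=\tfrac13\sum_i\cos k_i,\quad x=1-\gamma=\epsilon/6,\quad r=m_0^2,\quad h=6\lambda,\quad g=\lambda_4+h,\quad \eta=h/g.
\end{equation}
The distribution of $\gamma$ is symmetric, with $\av{\gamma^2}=1/6$. Watson's integral~\cite{watson} is
\begin{equation}
W=\av{1/x}=1.516386\ldots.
\end{equation}

\subsection{Large-$N$ free energy}

Let $\sigma$ be the condensate and $n_{\mathbf k}$ the equal-time correlator of the fluctuations. Define
\begin{equation}
A=\sigma^2+\av{n},\qquad B=\sigma^2+\av{\gamma n},\qquad C=A-B=\av{xn}.
\end{equation}
The large-$N$ dispersion is $\omega^2=m^2+\kappa\epsilon$. With $J=6\kappa$ and $\mu=m^2+J$, the self-consistency conditions of Ref.~\onlinecite{iss} read
\begin{equation}
\omega^2=m^2+Jx=\mu-J\gamma,\qquad \mu=r+2gA,\qquad J=2hB. \label{sc}
\end{equation}
Equivalently, $m^2=r+2\lambda_4A+2hC$. The dipole symmetry is broken when $\kappa\ne0$, and $U(N)$ is broken when $\sigma\neq0$. A shift of momenta by $(\pi,\pi,\pi)$ reverses $\kappa$, so in equilibrium we may take $\kappa\geq0$.

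At temperature $T$ one has $n=\coth(\omega/2T)/2\omega$ and $m^2\sigma=0$. The solutions are the stationary points of
\begin{equation}
\cF(J)=\frac{J^2}{4h}+\max_{\mu\ge J}\Big\{2T\Big\langle\ln\Big(2\sinh\frac{\omega}{2T}\Big)\Big\rangle-\frac{(\mu-r)^2}{4g}\Big\}. \label{free}
\end{equation}
Indeed $\cF'=J/2h-B$, and $\cF$ equals the on-shell action at each solution. Since $g>h$, $\cF$ grows without bound at large $J$. The equilibrium state is its global minimum.

\subsection{Phase diagram at arbitrary temperature}

We show in Appendix~\ref{app:eq} that, for all $T\ge0$ and all $\lambda,\lambda_4>0$,
\begin{equation}
\cF''(J)<0\quad\text{at every solution with } m^2>0 \text{ and } \kappa>0. \label{nogo}
\end{equation}
Every equilibrium state therefore has $\kappa=0$ or $m^2=0$. The delocalized normal phase is not even thermodynamically metastable.

For $m^2=0$ we have $J/2h\ge\av{\gamma n}\ge\av{\gamma x^{-1/2}}/2\sqrt J$, which keeps $J$ away from zero. Hence $\kappa$ always jumps at the transition. This resembles the first-order transitions of the classical large-$N$ $CP^{N-1}$ lattice models~\cite{kunz,oleg}.

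\section{Non-equilibrium dynamics: ramps and quenches}
\label{sec:dyn}

\subsection{Equations of motion and invariants}

We start from a condensed equilibrium state at temperature $T$, with $\omega_{in}^2=J_{in}x$. The large-$N$ Keldysh equations~\cite{iss} are solved by $iG^K(\mathbf k;t,t)=n_{\mathbf k}=|f_{\mathbf k}|^2$, where
\begin{equation}
\ddot f+\omega^2(t)f=0,\qquad \ddot\sigma+m^2(t)\sigma=0, \label{eom}
\end{equation}
and Eq.~(\ref{sc}) holds at each time. The initial data are $\dot\sigma=0$ and
\begin{equation}
f=\sqrt{\nu/\omega_{in}},\qquad \dot f=-i\sqrt{\nu\omega_{in}},\qquad \nu=\tfrac12\coth(\omega_{in}/2T).
\end{equation}
The Wronskian $-\mathrm{Im}(f^*\dot f)=\nu$ of each mode is conserved for any protocol. The energy
\begin{equation}
E=\dot\sigma^2+\av{|\dot f|^2}+rA+gA^2-hB^2 \label{energy}
\end{equation}
obeys $\dot E=\dot rA$. Since $|B|\le A$ and $g>h$, the energy bounds the solution, which therefore exists for all times.

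Two moments of $\nu$ will matter:
\begin{equation}
c_0=\av{\nu x^{1/2}},\qquad R=\av{\nu x^{-1/2}}/c_0.
\end{equation}
For $T>0$, $\nu x^{1/2}$ is proportional to $\theta\coth\theta$ with $\theta=\omega_{in}/2T$. This function is increasing and lies between $1$ and $1+\theta^2/3$, so
\begin{equation}
\frac{W}{1+\kappa_{in}/2T^2}\le R\le W. \label{Rbounds}
\end{equation}
In particular, $R>3/2$ if $T^2>46\,\kappa_{in}$. For any couplings there are condensed equilibrium states with $R$ arbitrarily close to $W$ (Appendix~\ref{app:eq}).

\subsection{Stationary states with frozen occupations}

The stationary states that carry the invariants $\nu$ have $n=\nu/\omega$ and $m^2\sigma=0$. We mark them with a star.

The condensed ones are parametrized by $J$:
\begin{equation}
B=\frac{J}{2h},\quad C=\frac{c_0}{\sqrt J},\quad \sigma^2=B-(R-1)C,\quad r=-2\lambda_4B-2gC. \label{cond}
\end{equation}
The condensate vanishes at
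\begin{equation}
J_c=[2h(R-1)c_0]^{2/3},\qquad r_c=-\frac{J_c}{h}\Big(\lambda_4+\frac{g}{R-1}\Big). \label{rc}
\end{equation}
Along this branch $dr/dJ=-(2\lambda_4B-gC)/J$, and $B/C$ decreases to $R-1$ as $J\to J_c$. Thus $gC<2\lambda_4B$ holds all the way down to $J_c$ precisely when $g<2\lambda_4(R-1)$. This is the criterion~(\ref{crit}). If that inequality is reversed, the branch turns back while $\sigma^2$ is still positive, and no continuous passage is possible.

The gapped states are parametrized by $z=J/\mu\in(0,1)$. With $\hat\nu=\nu/c_0$, let
\begin{equation}
\cA(z)=\av{\hat\nu\,(1-z\gamma)^{-1/2}},\qquad \cB(z)=\av{\hat\nu\,\gamma\,(1-z\gamma)^{-1/2}}.
\end{equation}
Then Eq.~(\ref{sc}) gives
\begin{equation}
\mu=\Big(\frac{2hc_0\cB}{z}\Big)^{2/3},\qquad m^2=(1-z)\mu,\qquad \kappa=\frac{z\mu}{6},\qquad r=\mu\Big(1-\frac{z\cA}{\eta\cB}\Big). \label{gapped}
\end{equation}
These states have $\sigma=0$, $m^2>0$ and $\kappa>0$, so they belong to the delocalized normal phase.

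We prove in Appendix~\ref{app:branch} that, under condition~(\ref{crit}), $r$ increases strictly from $r_c$ to $+\infty$ as $z$ decreases from $1$ to $0$. Equations~(\ref{cond}) and~(\ref{gapped}) then define one starred state for each $r$, and it depends continuously on $r$. At large mass,
\begin{equation}
\kappa_*\simeq 2\lambda\av{\nu\gamma}/m_0>0.
\end{equation}
The branch never reaches the localized phase, because the frozen occupations $\nu$ remain peaked at small momenta.

\subsection{Slow ramp from the condensed phase}

Let the bare mass be $r(t/\tau)$, where $r(s)$ is any continuously differentiable, non-decreasing function that runs from the initial value to a finite $r_f$. The $\tanh$ ramp of Ref.~\onlinecite{iss} is an example. Assume condition~(\ref{crit}), and evaluate starred quantities at $r(t/\tau)$. Our main result is
\begin{equation}
\lim_{\tau\to\infty}\ \sup_{t\ge0}\Big\{|m^2(t)-m_*^2|+|\kappa(t)-\kappa_*|\Big\}=0. \label{main1}
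\end{equation}
Moreover, for any $s_1$ with $r(s_1)>r_c$,
\begin{equation}
\lim_{\tau\to\infty}\ \sup_{t\ge s_1\tau}\Big\{\sigma^2(t)+\big\langle|n(t)-\nu/\omega_*|\big\rangle\Big\}=0. \label{main2}
\end{equation}
The proof is given in Appendices~\ref{app:energy} and~\ref{app:adiabatic}.

For every $r_f>r_c$, a slow ramp thus ends arbitrarily close to the delocalized normal state~(\ref{gapped}). The suprema include all later times, and no time averaging is involved. Equation~(\ref{main2}) also controls the real-space correlator uniformly in distance. It therefore excludes long-range order stored in modes of small momentum.

For a ramp of the mass alone, condition~(\ref{crit}) needs $\lambda/\lambda_4<(2W-3)/6\approx0.0055$. For arbitrary couplings and any initial state with $R>3/2$, one can use three steps instead.
\begin{enumerate}
\item Raise $\lambda_4$ by an amount $\Delta$ large enough for Eq.~(\ref{crit}) to hold, and lower $r$ by $2\Delta A_{in}$. This leaves $\omega$ unchanged, so the state remains exactly stationary.
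\item Ramp $r$ slowly, over a finite duration, to any point with $z\le7/16$.
\item Restore $\lambda_4$ and raise $r$ by $2\Delta A_*$. This leaves the starred state unchanged.
\end{enumerate}
States with $z\le7/16$ are stable for all couplings (Appendices~\ref{app:branch} and~\ref{app:energy}). Equations~(\ref{main1}) and~(\ref{main2}) therefore continue to hold after the third step. The phase is reached in this way at all sufficiently large final masses, including for $\lambda=\lambda_4=2$.

The criterion also shows why slow ramps from the ground state behave differently. At $T=0$ we have $\nu=1/2$. The inequality $x^{1/2}\ge(3x-x^2)/2$ gives
\begin{equation}
\av{x^{1/2}}\ge 11/12, \label{half}
\end{equation}
so $R\le\frac{12}{11}\sqrt W<3/2$. The condensed branch then always ends at a turning point, in agreement with the jump found in Ref.~\onlinecite{iss}.

\subsection{Quench to a large mass}

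We now quench suddenly to $r=M^2>0$ from any condensed equilibrium state, including the ground state. Suppose that
\begin{equation}
\kappa_\infty^2\equiv\lambda^2\big[3B_{in}^2-(2+\lambda_4/6\lambda)A_{in}^2\big]>0, \label{kinf}
\end{equation}
and take $\kappa_\infty>0$. We prove in Appendix~\ref{app:quench} that there are constants $c,K>0$, independent of $M$, such that for large $M$
\begin{equation}
\frac{M}{\pi}\int_t^{t+\pi/M}\kappa(t')\,dt'\ \ge\ \kappa_\infty-\frac{K}{M^2},\qquad 0\le t\le e^{cM^2}. \label{quench}
\end{equation}
In addition, $m^2(t)=M^2+2\lambda_4A+2hC\ge M^2$ at all times. By Sturm comparison, $\sigma$ passes through zero in every interval of length $\pi/M$. A finite gap, a condensate that touches zero and a finite average $\kappa$ are the features by which Ref.~\onlinecite{iss} identified the delocalized normal phase. Unlike Eq.~(\ref{main2}), they do not imply that the amplitude of $\sigma$ is small.

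For $\lambda=\lambda_4=2$ and $T=0$, we have $B_{in}=\kappa_{in}/4$ and $C_{in}\le1/(2\sqrt{6\kappa_{in}})$. Condition~(\ref{kinf}) then holds whenever $\kappa_{in}\ge3$. By Eq.~(\ref{cond}), this covers the whole condensed region $m_0^2<-6.6$ reported in Ref.~\onlinecite{iss}. For their initial state, with $\kappa_{in}=16.63$, we obtain $\kappa_\infty>7.3$. If dipole order is lost just above $(m_0^2)_f=-9.9$, as their data indicate, it must return at larger mass.

\section{Conclusion}
\label{sec:conc}

We have shown that the delocalized normal phase of the large-$N$ dipole-symmetric model never occurs in equilibrium, yet is a stable state of its dynamics. Arbitrarily slow ramps from a hot condensate reach it over an unbounded range of masses. Its dispersion and its boundary with the condensate are given by Eqs.~(\ref{gapped}) and~(\ref{rc}). Dipole order also survives large quenches from deeply condensed ground states for exponentially long times.

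Some questions remain open. We have not located the boundaries of the zero-temperature window of Ref.~\onlinecite{iss}. At fixed $\tau$ we bound the residual condensate, but we do not show that it decays. Finally, collisions at order $1/N$~\cite{su} break the conservation of $\nu$, so at finite $N$ we expect these states to be prethermal.

\appendix

\section{Saddle points at thermal equilibrium}
\label{app:eq}

In this appendix we prove Eq.~(\ref{nogo}) and construct hot condensed states.

Write $n=T\sum_l(\omega_l^2+\omega^2)^{-1}$, and let $\psi=-\partial n/\partial\omega^2$. At $T=0$ the Matsubara sum becomes an integral. In a gapped state, let $p=d\mu/dJ=2g\,dA/dJ$ be the slope of the maximizer in Eq.~(\ref{free}). Then $dn/dJ=\psi(\gamma-p)$, so
\begin{equation}
\frac{dB}{dJ}=\av{\psi(\gamma-p)^2}+\frac{p^2}{2g}.
\end{equation}
At a solution with $J>0$ we have $\cF''=B/J-dB/dJ$. Treating each Matsubara frequency separately, it suffices to show that
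\begin{equation}
\min_p\Big\langle\frac{(\gamma-p)^2}{(w-\gamma)^2}\Big\rangle>\Big\langle\frac{\gamma}{w-\gamma}\Big\rangle\quad\text{for all } w>1. \label{resolvent}
\end{equation}

With $G_j=\av{(w-\gamma)^{-j}}$, the two sides are $1-G_1^2/G_2$ and $wG_1-1$. Put $\zeta=w^{-2}$ and $q(\zeta)=\sum_{j\ge1}a_j\zeta^j$, where $a_j=\av{\gamma^{2j}}$. Then $wG_1=1+q$ and $w^2G_2=1+q+2\zeta q'$. Equation~(\ref{resolvent}) becomes
\begin{equation}
\Pi\equiv(\zeta q'-q)(1-q)-2q^2>0,\qquad 0<\zeta<1.
\end{equation}

The $a_j$ are the return probabilities of the simple random walk, and they sum to $W-1$. The first six are given by
\begin{equation}
36^ja_j=6,\ 90,\ 1860,\ 44730,\ 1172556,\ 32496156.
\end{equation}
At a given $\zeta$, write the tail $\sum_{j\ge7}a_j\zeta^j$ as $\varrho\zeta^7$. Then $0\le\varrho<0.18$. Replacing the tail by this monomial, with $\varrho$ held fixed, preserves $q<1$ and can only lower $q'$. It is therefore enough to treat the resulting polynomial.

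For $2\le j\le6$, the coefficient of $\zeta^j$ in $\Pi$ is $(j-1)a_j-(1+j/2)\sum_ia_ia_{j-i}$. These five numbers are $0.0139$, $0.0219$, $0.0256$, $0.0271$ and $0.0276$. The coefficients with $j\ge8$ are non-positive. Hence $\Pi/\zeta^7$ is decreasing, and we need only check
\begin{equation}
\Pi(1)=(0.38128+6\varrho)(0.66307-\varrho)-2(0.33693+\varrho)^2.
\end{equation}
This is concave in $\varrho$. It equals $0.026$ at $\varrho=0$ and $0.17$ at $\varrho=0.18$, which proves Eq.~(\ref{nogo}).

To construct hot condensates, take $r=-T$ and let $T\to\infty$. Since $2T\ln[2\sinh(\omega/2T)]\le\omega$, we have $\cF(hT/\lambda_4)\le-T^2/4\lambda_4+O(\sqrt T)$. Choosing $\mu=J+1$ in Eq.~(\ref{free}) gives
\begin{equation}
\cF(J)\ge\frac{J^2}{4h}-\frac{(J+1+T)^2}{4g}-2T\ln T.
\end{equation}
The global minimum therefore has $J=hT/\lambda_4+O(\sqrt{T\ln T})$. There $B=J/2h$ is of order $T$, while $\av n\le WT/J+1/12T$ stays bounded. So $\sigma^2>0$ and $\kappa_{in}/T^2\to0$, and Eq.~(\ref{Rbounds}) gives $R\to W$.

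\section{Stability of the gapped branch}
\label{app:branch}

Define $\chi_j=\av{\nu\gamma^j\omega_*^{-3}}$ and
\begin{equation}
\mathcal D=(1+g\chi_0)(1-h\chi_2)+gh\chi_1^2.
\end{equation}
Let $U=z\cB'$, so that $\cA'=U+\cB/2$. Equation~(\ref{gapped}) gives
\begin{equation}
h\chi_2=\frac{U}{\cB},\qquad h\chi_1=\frac{z\cA'}{\cB},\qquad h\chi_0=\frac{z(\cA+2z\cA')}{2\cB}.
\end{equation}
Substitution and differentiation yield
\begin{equation}
\frac{dr}{dz}=-\frac{2\mu}{3z}\mathcal D,\qquad
\frac{2\eta\cB^2}{z}\mathcal D=\frac92z\cB^2-(U-\cB)\Lambda, \label{det}
\end{equation}
where $\Lambda=\mathcal P-2z\cB+2\eta\cB/z$ and $\mathcal P=\cA-z\cB$. We show that $\mathcal D>0$ for $0<z<1$. Since $\cB(0)>0$, we also have $r\to\infty$ as $z\to0$, so this proves the monotonicity stated in the main text. If $U\le\cB$, then $h\chi_2\le1$ and $\mathcal D>0$ for any couplings.

We first bound $\hat\nu$. The function $\nu x^{1/2}$ is increasing and convex in $x^{1/2}$. Jensen's inequality and Eq.~(\ref{half}) then give $\hat\nu\le x^{-1/2}$ for $x^{1/2}\le11/12$. Since $\nu$ is decreasing, also $\hat\nu\le12/11$ at $x=1$.

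Next we bound the density of states $\rho(x)$. With $s_i=\sin(k_i/2)$ we have $x=\frac23|\mathbf s|^2$, and $\prod_i(1-s_i^2)\ge1-|\mathbf s|^2$ for $|\mathbf s|\le1$. Hence, for $x<2/3$,
\begin{equation}
\rho(x)\le\frac{2(3/2)^{3/2}}{\pi^2}\,\frac{x^{1/2}}{(1-3x/2)^{1/2}}.
\end{equation}
The prefactor is below $3/8$, and $(1-x)^2\le1-3x/2$ for $x\le1/2$. So $\gamma^2\rho\le\frac38x^{1/2}$ on $[0,1/2]$.

The weight $\gamma^2\rho$ has mass $1/12$ on each side of $x=1$. The envelope $\frac38x^{1/2}$ already has more mass than this on $[0,1/2]$. Every non-negative decreasing function $\varphi$ therefore obeys
\begin{equation}
\av{\gamma^2\varphi}\le\frac38\int_0^{1/2}x^{1/2}\varphi\,dx+\frac{\varphi(1)}{12}.
\end{equation}
Apply this to $\cB'=\frac12\av{\hat\nu\gamma^2(1-z\gamma)^{-3/2}}$, and set $v=\sqrt{1-z}$. We obtain
\begin{equation}
\cB'\le\frac{3}{8z}\Big[\frac1v-\Big(1-\frac z2\Big)^{-1/2}\Big]+\frac1{22}\le\frac{3}{8v}-\frac25+\frac{3v}{16}. \label{Bprime}
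\end{equation}
The last step uses $(1-z/2)^{-1/2}\ge1+z/4+3z^2/32$ and $(1+v)^{-1}\ge(8-4v)/9$.

Write $\cB(1)=R-1=\frac12+\delta_0$. If $R>3/2$, then $0<\delta_0<0.0164$. Integrating Eq.~(\ref{Bprime}) from $z$ to $1$ gives $\cB\ge b+\delta_0$, where
\begin{equation}
b=\frac12-\frac{3v}4+\frac{2v^2}5-\frac{v^3}8=\frac38(1-v)+\frac18(1-v)^3+\frac{v^2}{40}. \label{b}
\end{equation}
It follows that
\begin{equation}
v(U-\cB)\le\frac38-\frac{9v}{10}+\frac{9v^2}{16}-\frac{v^4}{16}. \label{quartic}
\end{equation}
The right side is convex, and it is negative at $v=3/4$ and at $v=1$. So $U<\cB$ for $z\le7/16$, and there $\mathcal D>0$ for all couplings.

It remains to treat $v<3/4$ with $U>\cB$. The right side of Eq.~(\ref{quartic}) equals
\begin{equation}
\frac38z(1-v)^2-v\Big[\frac{3}{200}+\frac5{16}\Big(v-\frac35\Big)^2\Big(\frac65-v\Big)\Big]\le\frac38z(1-v)^2.
\end{equation}
Since $\mathcal P(1)=1$ and $\mathcal P'=-\cB/2$, we have $\mathcal P\le1+0.2582\,v^2$. Condition~(\ref{crit}) gives $2\eta\cB\le2\eta\cB(1)<2\delta_0$. Also $1/z-z\le23v^2/7$ in this range. Therefore
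\begin{equation}
\Lambda\le1+\tfrac38v^2-2zb=v\big(1.5+0.575v-1.25v^2+0.8v^3-0.25v^4\big)\le\tfrac85v,
\end{equation}
because $0.575v-1.25v^2+0.8v^3<0.09$ on $[0,3/4]$. Combining these bounds with Eq.~(\ref{b}),
\begin{equation}
(U-\cB)\Lambda\le\tfrac35z(1-v)^2<\tfrac{81}{128}z(1-v)^2\le\tfrac92z\cB^2.
\end{equation}
By Eq.~(\ref{det}), $\mathcal D>0$.

\section{Relative energy}
\label{app:energy}

From here on, $K$ denotes positive constants that may change from line to line, and $\delta A=A-A_*$, and so on. We count the condensate as one more mode, with $x=0$, $\nu=0$, $f=\sigma$ and $n=\sigma^2$. The symbol $\Tr$ sums over all modes, so $A=\Tr n$.

Let $e=|\dot f+i\omega_*f|^2$ and $D=\Tr e$. Conservation of the Wronskian gives
\begin{equation}
e=|\dot f|^2+\omega_*^2n-2\nu\omega_*,\qquad e\,n\ge\omega_*^2\,\delta n^2. \label{e}
\end{equation}
Expanding Eq.~(\ref{energy}) about the starred state, we find the exact identity
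\begin{equation}
\cE\equiv E-E_*=D+g\,\delta A^2-h\,\delta B^2.
\end{equation}
We claim that there is a $D_0>0$ such that, uniformly along the ramp,
\begin{equation}
D\le D_0\quad\Longrightarrow\quad D+\delta A^2+\delta B^2\le K\cE. \label{coercive}
\end{equation}

For $|p|\le1$, put $\ell=\delta B-p\,\delta A$. Completing the square gives
\begin{equation}
\cE=D-\frac{h\ell^2}{1-\eta p^2}+(g-hp^2)\Big(\delta A-\frac{hp\,\ell}{g-hp^2}\Big)^2. \label{square}
\end{equation}
Let $Z=\Tr(|\gamma-p|\,|\delta n|)\ge|\ell|$ and $\chi^{(p)}=\av{\nu(\gamma-p)^2\omega_*^{-3}}$. Suppose that $|\gamma-p|\le K\omega_*^2$. Then Eq.~(\ref{e}) and the Cauchy-Schwarz inequality give $Z^2\le D(\chi^{(p)}+KZ)$, so
\begin{equation}
Z\le\sqrt{D\chi^{(p)}}+KD.
\end{equation}
Equation~(\ref{coercive}) follows if $h\chi^{(p)}+\eta p^2$ stays below $1$ by a fixed amount.

For $r\le r_c$, and slightly above $r_c$, choose $p=1$. Then $|\gamma-p|\le\omega_*^2/J_*$ and $\chi^{(1)}\le C_*/J_*$. The requirement holds because $gC_*<2\lambda_4B_*$.

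On the rest of the ramp the gap is bounded below. There choose $p=g\chi_1/(1+g\chi_0)$, which gives
\begin{equation}
h\chi^{(p)}+\eta p^2=1-\frac{\mathcal D}{1+g\chi_0}<1.
\end{equation}
This proves Eq.~(\ref{coercive}). When $m_*>0$, Eq.~(\ref{e}) also gives
\begin{equation}
\Tr|\delta n|\le\sqrt{DA}/m_*. \label{L1}
\end{equation}

At fixed couplings $\cE$ is conserved, so Eq.~(\ref{coercive}) implies stability for all times. In the third step of the protocol for general couplings, $D$ is unchanged and $\cE$ changes by $-\Delta\,\delta A^2$. Stability persists afterwards, since $\mathcal D>0$ for the new couplings.

Finally, apply $\cE\ge0$ to the starred state at a neighbouring mass $\tilde r$. This gives $E_*(r)\le E_*(\tilde r)+(r-\tilde r)A_*(\tilde r)$, and likewise with $r$ and $\tilde r$ exchanged. Hence $dE_*/dr=A_*$, and along the ramp
\begin{equation}
\dot\cE=\dot r\,\delta A,\qquad \cE(0)=0. \label{work}
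\end{equation}

\section{Adiabatic limit through the gapless point}
\label{app:adiabatic}

Let $s=t/\tau$. Let $s_0$ be the supremum of those $s$ for which $D+\delta A^2+\delta B^2\to0$ uniformly on $[0,s]$ as $\tau\to\infty$. We show that $s_0=\infty$.

Suppose that $s_0$ is finite. Equations~(\ref{coercive}) and~(\ref{work}) give
\begin{equation}
|d\sqrt{\cE}/ds|\le Kr'(s) \label{lip}
\end{equation}
as long as $D\le D_0$. By continuity of $D$, this holds for large $\tau$ on some interval $[0,s_0+\delta]$. Any uniform limit of $\cE$ along a subsequence, again called $\cE(s)$, is Lipschitz and obeys
\begin{equation}
\cE(s)\le K[r(s)-r(s_0)]^2,\qquad s\ge s_0. \label{apriori}
\end{equation}
It suffices to show that every such limit vanishes when $\delta$ is small.

Fix a point $s$ at which $\cE$ is positive and differentiable. An overline denotes the time average over the window $[s,s+\delta']$, with $\tau\to\infty$ first and $\delta'\to0$ second, along subsequences. Time derivatives of bounded quantities average to zero. We may freeze $r$ and all starred quantities at $s$, since the resulting errors vanish in this limit. Then
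\begin{equation}
\cE'(s)=r'(s)\,\overline{\delta A}.
\end{equation}
We estimate $\overline{\delta A}$ from the identity
\begin{equation}
\tfrac12\ddot n=e-2\omega_*^2\,\delta n-n\,\delta\omega^2, \label{virial}
\end{equation}
which follows from Eqs.~(\ref{eom}) and~(\ref{e}) and holds for the condensate too.

\subsection{Gapped region}

Suppose that $r(s_0)>r_c$. Multiply Eq.~(\ref{virial}) by $\gamma^j/\omega_*^2$ with $j=0,1$, take the trace and average. Using $\delta\omega^2=2g\,\delta A-2h\gamma\,\delta B$ and Eq.~(\ref{L1}), we find
\begin{align}
(1+g\chi_0)\overline{\delta A}-h\chi_1\overline{\delta B}&=O(\cE),\\
g\chi_1\overline{\delta A}+(1-h\chi_2)\overline{\delta B}&=O(\cE).
\end{align}
The determinant is $\mathcal D>0$, so $\cE'\le K\cE$. Gronwall's inequality gives $\cE=0$.

\subsection{Condensed and critical regions}

Now suppose that $r(s_0)\le r_c$. Below, $o(1)$ denotes quantities that vanish as $\delta\to0$. Define
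\begin{equation}
G=2\lambda_4B_*-gC_*-m_*^2,\qquad \Gamma=\sigma_*^2+m_*^2\chi_0,
\end{equation}
with $\Gamma=\sigma_*^2$ in the condensed phase. Condition~(\ref{crit}) keeps $G$ bounded away from zero.

We need the behaviour of $\Gamma$ just above $r_c$. Since $\nu\rho$ tends to a constant $c_1>0$ as $x\to0$, for small $y$ we have
\begin{equation}
\av{\nu x^{-1/2}}-\av{\nu(x+y)^{-1/2}}\simeq2c_1\sqrt y\simeq y\av{\nu(x+y)^{-3/2}}.
\end{equation}
Hence $m_*^2=O(\Gamma^2)$. Up to terms $o(\Gamma)$, we also have $A_*=Rc_0/\sqrt{J_*}-\Gamma$ and $C_*=c_0/\sqrt{J_*}$. Inserting these in Eq.~(\ref{sc}) gives $J_*-J_c\simeq-4h\Gamma/3$ and
\begin{equation}
r-r_c=[1+o(1)]\,\frac{2G}{3B_*}\,\Gamma. \label{Gamma}
\end{equation}

The trace of Eq.~(\ref{virial}), together with $\delta m^2+\delta J=2g\,\delta A$ and $\delta J=2h\,\delta B$, gives
\begin{equation}
\tfrac12\ddot A=L+O(\cE),\qquad L=2G\,\delta A-3B_*\,\delta m^2. \label{L}
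\end{equation}
For a second relation we use an infrared cutoff adapted to $\cE(s)$. Set
\begin{equation}
\varepsilon=\frac{5\cE}{8\Gamma},\qquad y=\frac{m_*^2+\varepsilon}{J_*},\qquad Y=\Tr\frac{n}{x+y},\qquad \xi=\delta m^2-y\,\delta J.
\end{equation}
By Eqs.~(\ref{apriori}) and~(\ref{Gamma}), both $\varepsilon$ and $y$ are $o(1)$. Since $\omega_*^2=J_*(x+y)-\varepsilon$ and $\delta\omega^2=\xi+(x+y)\delta J$, Eq.~(\ref{virial}) gives
\begin{equation}
\tfrac12\ddot Y=(2\varepsilon-\xi)Y-2\varepsilon Y_*+\Tr\frac{e}{x+y}-2J_*\delta A-A\,\delta J.
\end{equation}

Because $G>0$, the linear forms $\xi$ and $L-2\varepsilon\,\delta A$ in the variables $(\delta A,\delta m^2)$ are independent. So there are bounded constants $\beta_0,\beta_1$ with
\begin{equation}
\beta_0\xi+\beta_1(L-2\varepsilon\,\delta A)=2J_*\delta A+A_*\delta J.
\end{equation}
For $\tilde Y=Y+\beta_0+\beta_1\delta A$ the remaining linear terms cancel, and
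\begin{equation}
\tfrac12\ddot{\tilde Y}=(2\varepsilon-\xi)\tilde Y-2\varepsilon(Y_*+\beta_0)+\Tr\frac{e}{x+y}+O(\cE). \label{Ytilde}
\end{equation}

We use three estimates on this equation.

First, $Y$ and $Y_*$ diverge as $\delta\to0$. Indeed, for any $y_1\ge y$,
\begin{equation}
Y\ge\Big\langle\frac{n_*}{2x}\,\mathbf 1_{x>y_1}\Big\rangle-\frac{Z}{2y_1^2},
\end{equation}
where $Z=\av{x|\delta n|}\le K\sqrt{\cE}$, while $\av{\nu x^{-3/2}}=\infty$. In particular $\tilde Y\ge1$.

Second, $yY_*\ge\Gamma$, because $y\ge m_*^2/J_*$.

Third, $y\,\Tr[e/(x+y)]\le\cE$. To see this, note that Eq.~(\ref{square}) with $p=1$ gives $\cE\ge D-(hg/\lambda_4)\delta C^2$. Equation~(\ref{e}) gives
\begin{equation}
\delta C^2\le\Big\langle\frac{xe}{x+y}\Big\rangle\frac{C+yA}{J_*}.
\end{equation}
For small $\delta$ we have $hg(C+yA)<\lambda_4J_*$, again because $gC_*<2\lambda_4B_*$. Hence $\cE\ge D-\av{xe/(x+y)}$, which is the claim.

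The last three terms of Eq.~(\ref{Ytilde}) therefore sum to at most $[-\frac54+1+o(1)]\,\cE/y$, which is negative. It follows that
\begin{equation}
\frac12\frac{d^2}{dt^2}\ln\tilde Y\le\frac{\ddot{\tilde Y}}{2\tilde Y}\le2\varepsilon-\xi,
\end{equation}
and averaging gives $\overline\xi\le2\varepsilon$. The average of Eq.~(\ref{L}) gives $\overline\xi=[1+o(1)](2G/3B_*)\overline{\delta A}+O(\cE)$. Combining the two,
\begin{equation}
\overline{\delta A}\le\Big[\frac54+o(1)\Big]\frac{3B_*}{2G\Gamma}\,\cE+K\cE.
\end{equation}

If $r(s_0)<r_c$, then $\Gamma$ is bounded below and Gronwall's inequality gives $\cE=0$. If $r(s_0)=r_c$, then Eq.~(\ref{Gamma}) gives
\begin{equation}
\cE'\le\frac32\,\frac{r'\,\cE}{r-r_c}.
\end{equation}
So $\cE/(r-r_c)^{3/2}$ is non-increasing. By Eq.~(\ref{apriori}) it tends to zero as $r\to r_c$, and again $\cE=0$.

In all cases we contradict the definition of $s_0$, so $s_0=\infty$. For times beyond a large fixed $s_2$, Eq.~(\ref{lip}) shows that $\sqrt{\cE}$ grows by at most $K[r_f-r(s_2)]$, which can be made arbitrarily small. Thus $\sup_t\cE\to0$. Equations~(\ref{coercive}) and~(\ref{L1}) now give Eqs.~(\ref{main1}) and~(\ref{main2}).

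\section{Averaging at large final mass}
\label{app:quench}

Let $X=(\sigma,f)$, viewed as a vector in a real Hilbert space with $\|X\|^2=A$, and let $P=\dot X/M$. In the time $\vartheta=Mt$, Eq.~(\ref{eom}) has the Hamiltonian
\begin{equation}
H=S+\frac{\alpha}{2}Q,\qquad S=\tfrac12(\|X\|^2+\|P\|^2),\qquad Q=gA^2-hB^2\ge0,
\end{equation}
where $\alpha=M^{-2}$. Energy conservation confines the orbit to a ball that does not depend on $M$. The flow $\Phi_\vartheta$ of $S$ is a $2\pi$-periodic isometry. In this appendix a bar denotes the average along that flow.

We first show that $S$ and $\bar Q$ change by only $O(\alpha)$ for $t\le e^{cM^2}$. The argument is the standard one~\cite{neishtadt,bambusi}. Suppose that $H=S+\mathcal Z+\cR$ on a slightly larger complex ball. Here $\mathcal Z$ is invariant under $\Phi_\vartheta$, and both $\mathcal Z$ and $\cR$ have gradients $O(\alpha)$. The function
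\begin{equation}
\Xi=\frac1{2\pi}\int_0^{2\pi}\vartheta\,(\cR-\bar\cR)\circ\Phi_\vartheta\,d\vartheta
\end{equation}
satisfies $\{\Xi,S\}=\cR-\bar\cR$ and $\|\nabla\Xi\|\le2\pi\|\nabla\cR\|$, in the supremum norm. Let $\Psi_\theta$ be its flow. The map $\Psi_1$ replaces $\mathcal Z$ by $\mathcal Z+\bar\cR$, and $\cR$ by
\begin{equation}
\cR_+=\int_0^1\{\mathcal Z+\theta\cR+(1-\theta)\bar\cR,\ \Xi\}\circ\Psi_\theta\,d\theta.
\end{equation}
Cauchy's estimate gives $\|\nabla\cR_+\|\le K\alpha\|\nabla\cR\|/d$ on a ball whose radius is smaller by $d$, provided $d\ge4\pi\|\nabla\cR\|$.

One step with $d=1$ makes the remainder $O(\alpha^2)$. We then take of order $1/\alpha$ steps with $d=2K\alpha$, each of which halves it. The total change of variables is $O(\alpha)$. It leaves $\mathcal Z=\alpha\bar Q/2+O(\alpha^2)$ and $\cR=O(e^{-2cM^2})$ for some $c>0$. In the new variables $S$ drifts at a rate $O(e^{-2cM^2})$. Conservation of $H$ then fixes $\mathcal Z$ to exponential accuracy, which proves the claim.

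Along $\Phi_\vartheta$ we can write $A=S+\mathrm{Re}(\Delta_Ae^{-2i\vartheta})$ and $B=\bar B+\mathrm{Re}(\Delta_Be^{-2i\vartheta})$. Hence
\begin{equation}
\bar Q=g\big(S^2+\tfrac12|\Delta_A|^2\big)-h\big(\bar B^2+\tfrac12|\Delta_B|^2\big).
\end{equation}
Since $A\pm B\ge0$ for every $\vartheta$, we have $|\Delta_A\pm\Delta_B|\le S\pm\bar B$. Multiplying the two inequalities gives $|\Delta_B|^2-|\Delta_A|^2\le S^2-\bar B^2$. With $g>h$, this yields
\begin{equation}
\bar Q\ge\Big(g-\frac h2\Big)S^2-\frac h2\bar B^2.
\end{equation}

At $t=0$, up to terms $O(\alpha)$, we have $S=\Delta_A=A_{in}/2$ and $\bar B=\Delta_B=B_{in}/2$. So $\bar Q=\frac38(gA_{in}^2-hB_{in}^2)+O(\alpha)$. For $t\le e^{cM^2}$ we conclude that
\begin{equation}
4\bar B^2\ge3B_{in}^2-(2+\lambda_4/h)A_{in}^2-O(\alpha).
\end{equation}
Under condition~(\ref{kinf}) and for large $M$, $\bar B$ cannot vanish, so it remains positive. The average of $\kappa=2\lambda B$ over a time $\pi/M$ is $2\lambda\bar B+O(\alpha)$. This proves Eq.~(\ref{quench}).

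\end{document}
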